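# One delay suffices: optimal-time and delay-robust deadbeat static output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Fridman recently showed that every controllable and observable LTI system can be driven to zero in prescribed time by time-varying static feedback of several delayed outputs, or of the current output and one delayed output. We show that the single term $u(t)=K(t)y(t-\tau)$ suffices, for any given $\tau>0$, and we determine all achievable settling times. Moreover, the delay need not be known. One smooth periodic gain drives the state exactly to zero by time $6\tau_+$ for every constant delay in a given interval $[\tau_-,\tau_+]\subset(0,\infty)$. Earlier results of this kind required a nilpotent state matrix. As a consequence we solve the Brockett problem with feedback delay: a stabilizing gain exists if and only if the plant is stabilizable and detectable.

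## 1. Introduction

Consider the plant
$$\dot x=Ax+Bu,\qquad y=Cx,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ y\in\mathbb R^p,$$
under the feedback
$$u(t)=K(t)\,y(t-\tau).\tag{1}$$
The plant is *minimal* if it is controllable and observable. A *gain* is a measurable, locally bounded matrix function $K$.

Initial data consist of $x(0)$ and an arbitrary bounded measurable history. A gain *settles by time $T$* if every solution satisfies $x(t)=0$ for $t\ge T$. Allowing only continuous histories gives the same notion, by $L^1$ approximation. By Gronwall's inequality, settling implies Lyapunov stability, and hence fixed-time stability in the sense of [1].

### Previous results

Brockett [4] asked when a gain $u=K(t)y(t)$ can stabilize the plant. Insperger and Stépán [5] posed the same question for (1) with a given $\tau>0$. This is the *Brockett problem with feedback delay*. They studied it with act-and-wait gains [6] and left the general existence question open.

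Periodic delayed feedback gives fixed-time stabilization when the state is measured or an observer is used [7, 8]. Exact nullification is also possible with suitably sampled and held outputs [9, 10]. For static feedback with constant delays, the best results I know are those of Zhang and Fridman [1], which extend [2, 3]. For a minimal plant they prove the following.

- Any settling time is achievable using up to $n$ delayed outputs [1, Theorem 1], or using the current output and one delayed output [1, Theorem 2]. Neither law has the form (1) in general.
- With a known time-varying measurement delay bounded by $\tau_M$, any $T>3\tau_M$ is achievable using several artificial delays, under a rank condition [1, Theorem 3].
- With an unknown constant delay in $[0,\tau_M]$, any $T>3r\tau_M$ is achievable using $r$ artificial delays, provided that $A^r=0$ [1, Corollary 2]. Nilpotency is assumed even for state feedback [3].

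For general unstable plants with an unknown delay, dynamic periodic controllers give asymptotic stability over arbitrarily large delay ranges [11]. LTI controllers in general do not [12].

### New results

Put
$$\mathcal V=\operatorname{span}\{e^{-At}BLCe^{At}:\ t\in\mathbb R,\ L\in\mathbb R^{m\times p}\}.$$

**Theorem 1 (one known delay).** *Let the plant be minimal and let $\tau>0$.*

*(a) For every $T>2\tau$ and every $M\in\mathbb R^{n\times n}$ there is $K\in C_c^\infty((\tau,T))$ such that every solution satisfies $x(T)=Mx(0)$. For $M=0$, the $T$-periodic extension of $K$ settles by time $T$.*

*(b) The set of $T$ for which some gain settles by time $T$ is $(\tau,\infty)$ if $e^{A\tau}\in\mathcal V$, and $(2\tau,\infty)$ otherwise.*

So any prescribed time $T$ is achieved with any single delay $\tau<T/2$. At least one delay is needed, since without delay the transition matrix is invertible. The second case of (b) occurs, for example, whenever $CB=0$ and $A$ has real spectrum: the matrices in $\mathcal V$ are then traceless, while $\operatorname{tr}e^{A\tau}>0$. The lower bound $2\tau$ in [7] concerns a different formulation. In ours, $C=I$ falls under the first case.

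**Theorem 2 (one unknown delay).** *Let the plant be minimal and let $0<\tau_-<\tau_+$.*

*(a) Suppose $\tau_+<2\tau_-$. For every $T>3\tau_+$ and every $M\in\mathbb R^{n\times n}$ there is $K\in C_c^\infty((\tau_+,T))$ such that $x(T)=Mx(0)$ for every solution and every constant $\tau\in[\tau_-,\tau_+]$.*

*(b) With no restriction on $\tau_+/\tau_-$, there is a smooth $7\tau_+$-periodic gain that settles by time $6\tau_+$ for every constant $\tau\in[\tau_-,\tau_+]$.*

*(c) The constant $3$ in (a) is optimal. For the plant $1/(s(s-1))$ and any $\tau_-<\tau_+$, no gain settles by a time $T<3\tau_+$ for all $\tau\in[\tau_-,\tau_+]$.*

**Theorem 3 (the Brockett problem with feedback delay).** *For any plant and any $\tau>0$, the following are equivalent.*

1. *Some gain in (1) makes all solutions tend to zero.*
2. *$(A,B)$ is stabilizable and $(A,C)$ is detectable.*
3. *For every compact interval in $(0,\infty)$, one smooth periodic gain makes the loop uniformly exponentially stable for all constant delays in that interval.*

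**Theorem 4 (one known time-varying delay).** *Let $\tau(\cdot)$ be measurable with $0<\tau_-\le\tau(t)\le\tau_+$. Put $\sigma(t)=t-\tau(t)$ and $u(t)=K(t)y(\sigma(t))$.*

*(a) Suppose the plant is minimal and every level set of $\sigma$ has measure zero. For every $T>2\tau_+$ and every $M$ there is $K\in C_c^\infty((\tau_+,T))$ with $x(T)=Mx(0)$ for every solution.*

*(b) For an arbitrary plant and arbitrary such $\tau(\cdot)$, the following are equivalent.*

- *There are a gain and a $T$ such that every solution started at any $t_0\ge0$ vanishes on $[t_0+T,\infty)$.*
- *$(A,B)$ is controllable, and there is $T_0$ such that no $v\ne0$ satisfies $Ce^{A\sigma(t)}v=0$ a.e. on an interval of length $T_0$.*

A measurement delay in $[0,\tau_M]$, as in [1], is handled by adding one arbitrarily small artificial delay $h>0$. The total delay then lies in $[h,h+\tau_M]$. This gives the following comparison.

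| Measurement delay | Zhang–Fridman [1] | This paper |
|---|---|---|
| None | up to $n$ delayed outputs, or current plus one delayed | one delayed output |
| Known, constant $\tau$ | up to $n$ artificial delays, $T>3\tau$ | no artificial delay, $T>2\tau$ |
| Unknown, constant in $[0,\tau_M]$ | $A^r=0$, $r$ artificial delays, $T>3r\tau_M$ | any $A$, one artificial delay, $T>6\tau_M$ |

Waiting intervals are taken from [6], and the weighted Gramian formula from [7, 1]. The additional ingredient is to let the feedback read the response to its own earlier inputs, so that the plant serves as the controller's memory. Passing information through the plant is an old idea in decentralized control [13].

## 2. Preliminaries

Put $b(t)=e^{-At}B$, $c(t)=Ce^{At}$ and $z(t)=e^{-At}x(t)$. The closed loop becomes
$$\dot z(t)=b(t)K(t)c(\sigma(t))\,z(\sigma(t)),\tag{2}$$
where $\sigma(t)=t-\tau$ for a constant delay.

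Suppose that $K$ vanishes on an interval starting at $t_0$ whose length is at least the delay bound. Then values of $z$ before $t_0$ are never used after $t_0$. Hence $z(t)=Z(t)z(t_0)$ for $t\ge t_0$, where $Z$ is the matrix solution of (2) with $Z(t_0)=I$. In particular, a state that is zero at the start of such a waiting interval stays zero. So the last sentence of Theorem 1(a) follows from the first.

We use two standard consequences of analyticity. If $(A,B)$ is controllable and $w\neq0$, then $w^{\mathsf T}b(\cdot)$ has only isolated zeros. If $(A,C)$ is observable and $v\ne0$, the same holds for $c(\cdot)v$.

**Lemma 5.** *Let $\mathcal F$ be a finite-dimensional space of real-analytic functions on $\mathbb R$, let $\ell$ be a linear functional on $\mathcal F$, and let $H$ be a nonempty open interval. There is $k\in C_c^\infty(H)$ with $\int kf=\ell(f)$ for all $f\in\mathcal F$.*

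*Proof.* Take a nonzero $S\ge0$ in $C_c^\infty(H)$. By analyticity, $\int Sf_1f_2$ is an inner product on $\mathcal F$. Let $f_\ell$ represent $\ell$ in this inner product and put $k=Sf_\ell$. ∎

Let $\mathcal F_{bc}$ be the span of all products of an entry of $b$ with an entry of $c$. Applying Lemma 5 to point evaluations on $\mathcal F_{bc}$ gives
$$\Big\{\int bKc\,dt:\ K\in C_c^\infty(H)\Big\}=\mathcal V\quad\text{for every nonempty open interval }H.\tag{3}$$

## 3. Known delays

### 3.1 Proof of Theorems 4(a) and 1(a)

Theorem 1(a) is the constant-delay case of Theorem 4(a), so we prove the latter. The gain consists of $n$ short probing pulses and a later steering window that reads their effect.

The level sets of $\sigma$ are null and $c(\cdot)v$ has countably many zeros. Therefore
$$c(\sigma(t))v\ne0\ \text{ for a.e. }t,\quad\text{whenever }v\neq 0.\tag{4}$$

**Step 1: the windows.** Fix an open interval $J\subset(2\tau_+,T)$ of length less than $\tau_-$. Then $\sigma(J)\subset(\tau_+,\inf J)$. For a Borel set $H$ put
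$$J_H=\{t\in J:\sigma(t)\in H\},\qquad \nu(H)=|J_H|,$$
$$\mathcal U(H)=\Big\{\int_{J_H}b(t)L(t)c(\sigma(t))\,dt:\ L\in L^\infty\Big\}\subset\mathbb R^{n\times n}.$$
The measure $\nu$ is nonzero and has no atoms.

Consider the open intervals $H\subset(\tau_+,\inf J)$ of length less than $\tau_-$ with $\nu(H)>0$. Choose one that minimizes $\dim\mathcal U(H)$, and write $\mathcal U=\mathcal U(H)$. By minimality, $\mathcal U(H')=\mathcal U$ for every open subinterval $H'\subset H$ with $\nu(H')>0$.

Since $\nu$ has no atoms, its support has infinitely many points in $H$. Hence $H$ contains open intervals $H_0<H_1<\dots<H_n$ of positive $\nu$-measure, separated by gaps of positive length.

**Step 2: $\mathcal Uv=\mathbb R^n$ for every $v\ne0$.** Suppose $w^{\mathsf T}\mathcal Uv=0$. The choice $L(t)=b(t)^{\mathsf T}w\,(c(\sigma(t))v)^{\mathsf T}$ gives
$$\int_{J_H}|w^{\mathsf T}b(t)|^2\,|c(\sigma(t))v|^2\,dt=0.$$
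By (4), $w^{\mathsf T}b$ vanishes on a set of positive measure. Hence $w=0$.

**Step 3: probing.** For $j=1,\dots,n$, choose a Lebesgue point $r_j$ of $c\circ\sigma$ in the open gap between $H_{j-1}$ and $H_j$, and a row $P_j\in\mathbb R^{1\times p}$, so that the rows
$$\rho_j=P_jc(\sigma(r_j))$$
are linearly independent. This can be done inductively: take $v\ne0$ annihilated by $\rho_1,\dots,\rho_{j-1}$ and apply (4).

Fix $\alpha\in\mathbb R^m$ with $B\alpha\neq0$. On $[0,\inf J]$ set
$$K=\sum_{j=1}^n\phi_j\,\alpha P_j,$$
where $\phi_j$ is a standard mollifier centered at $r_j$ and supported in the $j$th gap.

For $r\in H$ we have $0<\sigma(r)<\inf H$, so $Z(\sigma(r))=I$. Hence on $H_j$ the matrix $Z$ has the constant value $Z_j=I+D_1+\dots+D_j$, where
$$D_j=\int\phi_j(r)\,b(r)\alpha P_jc(\sigma(r))\,dr\ \longrightarrow\ b(r_j)\alpha\,\rho_j\tag{5}$$
as the mollifiers shrink.

Consider the linear map
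$$\mathcal U^n\to\mathbb R^{n\times n},\qquad (U_1,\dots,U_n)\mapsto\sum_jU_jD_j.\tag{6}$$
It is onto for the limiting matrices in (5). Indeed, $U_jb(r_j)\alpha$ is an arbitrary column by Step 2, and the rows $\rho_j$ form a basis. Surjectivity is an open condition, so we can fix mollifiers narrow enough that (6) is onto.

**Step 4: steering.** After time $\inf J$, let $K$ vanish outside $J$. For $t\in J$ we have $\sigma(t)<\inf J$, so $Z(\sigma(t))$ does not depend on $K|_J$. Thus
$$Z(T)=Z_n+\Psi(K|_J),\qquad \Psi(L)=\int_Jb(t)L(t)c(\sigma(t))Z(\sigma(t))\,dt,$$
and $\Psi$ is linear.

Taking $L$ supported in $J_{H_j}$ shows that $\Psi(L^\infty)$ contains $\mathcal UZ_j$ for $j=0,\dots,n$. It therefore contains $UD_j=UZ_j-UZ_{j-1}$ for all $U\in\mathcal U$. Since (6) is onto, so is $\Psi$.

The map $\Psi$ is continuous on $L^1(J)$. Hence $\Psi(C_c^\infty(J))$ is a dense subspace of $\mathbb R^{n\times n}$, and so equals $\mathbb R^{n\times n}$. Choose $K|_J\in C_c^\infty(J)$ with $Z(T)=e^{-AT}M$. Then $x(T)=Mx(0)$. ∎

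**Explicit form for a constant delay.** Take $H=(\tau,\tau+\varepsilon)$ and $J=H+\tau$, with $0<\varepsilon<\min(\tau,T-2\tau)$. By (3), $\mathcal U(H')=\mathcal Ve^{-A\tau}$ for every nonempty open subinterval $H'$, so no minimization is needed.

Choose any distinct $r_j\in H$ and rows $P_j$ for which the rows $P_jCe^{Ar_j}$ are independent. Lemma 5 gives functions $\phi_j$, supported in disjoint small intervals around the $r_j$, for which (5) is an equality. Let $S\in C_c^\infty(J)$ be nonnegative, and positive on an open interval containing all the sets $\operatorname{supp}\phi_j+\tau$. On $J$ take
$$\operatorname{vec}K(t)=S(t)\Gamma(t)^{\mathsf T}\Big(\int_JS\,\Gamma\Gamma^{\mathsf T}\Big)^{-1}\operatorname{vec}(e^{-AT}M-Z_n),$$
where $\Gamma(t)=(c(t-\tau)Z(t-\tau))^{\mathsf T}\otimes b(t)$. Step 4 shows that this Gramian is invertible, for any $m$ and $p$.

### 3.2 Proof of Theorem 1(b)

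Every $T>2\tau$ is achievable by (a). Suppose that a gain settles by some $T\le2\tau$. Take zero history and arbitrary $x(0)$. Then $z$ is constant on $[0,\tau]$, so $T>\tau$, and
$$z(T)=\Big(I+\int_\tau^TbKc\,dt\;e^{-A\tau}\Big)z(0).\tag{7}$$
This vanishes for all $z(0)$, so $e^{A\tau}=-\int_\tau^TbKc\,dt\in\mathcal V$.

Conversely, let $e^{A\tau}\in\mathcal V$ and $\tau<T\le2\tau$. By (3), some $K\in C_c^\infty((\tau,T))$ makes the matrix in (7) zero. For this gain, (7) holds for every history. ∎

### 3.3 Proof of Theorem 4(b)

*Necessity.* An uncontrollable mode never vanishes. If $v\ne0$ and $c(\sigma(t))v=0$ a.e. on $[t_0,t_0+T]$, then $e^{At}v$ is a nonvanishing closed-loop solution on that interval. So the second condition holds with $T_0=T$.

*Sufficiency.* We remove one direction at a time, as in [10]. Divide time into stages of length $\tau_++T_0$. Given a stage and a vector $v\neq0$, its last $T_0$ time units contain an open interval $J$, of length less than $\tau_-$, on which $c(\sigma(\cdot))v$ is not a.e. zero. If the gain in this stage is supported in $J$, the stage multiplies $z$ by
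$$I+\int_Jb(t)K(t)c(\sigma(t))\,dt.$$
By the argument of Step 2, $K$ can be chosen so that this matrix annihilates $v$.

Choose $v$ in the range of the product of the preceding stage matrices. The rank of the product then drops, so a cycle of $n$ stages has product zero. Use such cycles consecutively. Every solution passes through a full cycle within time $2n(\tau_++T_0)$ and then stays at zero. ∎

## 4. Unknown delay: proof of Theorem 2(a) and (b)

The gain has three windows. The first modulates the output onto exponential carriers. The second is a short pulse that filters the carriers. The third demodulates them. The terminal map is then an exponential polynomial in $\tau$, and we make it constant.

### 4.1 Two lemmas

Put $a=\|A\|$ and $d=n^2$. Scalars added to matrices denote multiples of $I$. By minimality there are a column $\alpha\in\mathbb R^m$ and a row $\beta\in\mathbb R^{1\times p}$ such that
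$$g(t)=\beta Ce^{At}B\alpha\not\equiv0.$$
Note that $g(t-r)=\beta c(t)b(r)\alpha$. Let $G(\zeta)=\beta C(\zeta-A)^{-1}B\alpha$, a nonzero strictly proper rational function. For $\operatorname{Re}\mu>2a$, the functional calculus gives
$$G(A+\mu)=\int_0^\infty g(w)e^{-(A+\mu)w}dw,\qquad G(A-\mu)=-\int_0^\infty g(-w)e^{(A-\mu)w}dw.\tag{8}$$

**Lemma 6.** *There are real numbers $\mu_j,s_j$, rows $P_j\in\mathbb R^{1\times p}$ and columns $Q_j\in\mathbb R^m$, for $j=1,\dots,d$, with $\mu_1>10a$ and $\mu_{j+1}\ge3\mu_j$, such that the matrices*
$$E_j=e^{-As_j}BQ_jP_jC\,G(A+\mu_j)\,e^{As_j}$$
*form a basis of $\mathbb R^{n\times n}$.*

*Proof.* It suffices to show that, for every $\mu_*>2a$, the matrices of this form with $\mu>\mu_*$ span $\mathbb R^{n\times n}$. The $E_j$ can then be chosen one at a time.

Suppose that $E\mapsto\operatorname{tr}(WE)$ annihilates all of them. Since $P$ and $Q$ are arbitrary,
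$$C\,G(A+\mu)\,e^{As}We^{-As}B=0\qquad(s\in\mathbb R,\ \mu>\mu_*).$$
By (8) and uniqueness of the Laplace transform, $g(w)\,Ce^{A(s-w)}We^{-As}B=0$ for all $w\ge0$. The zeros of $g$ are isolated, so the factor $g(w)$ can be dropped. Observability gives $We^{-As}B=0$ for all $s$. Controllability then gives $W=0$. ∎

Let $\Theta=\{\lambda+2\lambda':\lambda,\lambda'\in\operatorname{spec}A\}$. It lies in the disc $|\zeta|\le3a$. Let $\mathcal E$ be the space of real-valued finite linear combinations of the functions $t^ke^{\theta t}$, with $k\ge0$ and $\theta\in\Theta$. For $f\in\mathcal E$ define
$$(\Lambda_jf)(t)=-\int_0^\infty g(-w)\,e^{(A-\mu_j)w}f(t-w)\,dw.$$
The integral converges because $\mu_j>5a$. Its values commute with $A$, and its entries belong to $\mathcal E$.

**Lemma 7.** *For every $N\in\mathbb R^{n\times n}$ there are $f_1,\dots,f_d\in\mathcal E$ with*
$$\sum_{j=1}^d(\Lambda_jf_j)(t)\,E_j=e^{At}Ne^{2At}\qquad(t\in\mathbb R).\tag{9}$$

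*Proof.* Write $\partial=d/dt$. By the method of undetermined coefficients, every nonzero real polynomial in $\partial$ maps $\mathcal E$ onto itself. It does so bijectively if it has no zero in $\Theta$. Hence the ring $\mathcal R$ of real rational functions without poles in $\Theta$ acts on $\mathcal E$, and each of its nonzero elements acts surjectively.

By (8), for $\zeta$ near $\Theta$ the integral defining $\Lambda_j$ sends $e^{\zeta t}$ to $G(A-\mu_j-\zeta)e^{\zeta t}$. The entries of $G(A-\mu_j-\zeta)$ belong to $\mathcal R$. Clearing denominators and differentiating in $\zeta$ shows that $\Lambda_j=G(A-\mu_j-\partial)$ on $\mathcal E$.

Thus (9) is a square system $\mathcal L(\partial)f=F$. Here $F=\operatorname{vec}(e^{At}Ne^{2At})\in\mathcal E^d$, and the $j$th column of $\mathcal L(\zeta)$ is $\operatorname{vec}(G(A-\mu_j-\zeta)E_j)$.

At infinity, $G(\zeta)=\gamma\zeta^{-r}+O(\zeta^{-r-1})$ for some $r\geq1$ and $\gamma\ne0$. Therefore
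$$(-\zeta)^r\mathcal L(\zeta)\to\gamma\,[\operatorname{vec}E_1\ \cdots\ \operatorname{vec}E_d]\qquad(\zeta\to\infty).$$
The limit is invertible, so $\det\mathcal L$ is a nonzero element of $\mathcal R$. Solve $(\det\mathcal L)(\partial)h=F$ componentwise in $\mathcal E$, and put $f=(\operatorname{adj}\mathcal L)(\partial)h$. ∎

### 4.2 Proof of Theorem 2(a)

**Step 1: the windows.** Choose $\delta>0$ with
$$\tau_++4\delta<2\tau_-,\qquad 3\tau_++4\delta<T.$$
The plant is time-invariant, so we may work on $[t_0,t_0+T]$ with $t_0=-2\tau_+-2\delta$. Put $N=e^{-A(t_0+T)}Me^{At_0}-I$. We must achieve $Z(t_0+T)=I+N$ for all $\tau\in[\tau_-,\tau_+]$.

Define three disjoint windows in $(t_0+\tau_+,t_0+T)$:
$$J_1=(-\tau_+-2\delta,\,-\tau_-+2\delta),\qquad J_2=(-\delta,\delta),\qquad J_3=-J_1.$$
Define also the cores $J_1'=[-\tau_+-\delta,\,-\tau_-+\delta]$ and $J_3'=-J_1'$. For every $\tau\in[\tau_-,\tau_+]$,
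$$J_1-\tau\subset(t_0,\inf J_1),\quad J_2-\tau\subset J_1',\quad J_2+\tau\subset J_3',\quad J_3-\tau\subset(\sup J_1,\inf J_3).\tag{10}$$

**Step 2: the gain.** Take the data of Lemmas 6 and 7. Set
$$K(t)=\alpha P(t)+k(t)\,\alpha\beta+Q(t)\beta,$$
with a row $P\in C_c^\infty(J_1)$, a scalar $k\in C_c^\infty(J_2)$ and a column $Q\in C_c^\infty(J_3)$. We require $P=\hat P$ on $J_1'$ and $Q=\hat Q$ on $J_3'$, where
$$\hat P(t)=\sum_je^{\mu_jt}P_j,\qquad \hat Q(t)=\sum_je^{\mu_jt}f_j(t-s_j)Q_j.$$
We also require
$$\int b\,\alpha P\,c\,dt=0,\qquad\int b\,Q\beta\,c\,dt=0.\tag{11}$$
To arrange this, first multiply $\hat P$ and $\hat Q$ by cutoffs equal to $1$ on the cores. Then use Lemma 5 to add corrections, supported in $J_1\setminus J_1'$ and $J_3\setminus J_3'$, that make every entry orthogonal to $\mathcal F_{bc}$. The function $k$ is chosen in Step 5.

**Step 3: the terminal map.** Define
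$$\xi(t)=\int_{-\infty}^tg(t-r)P(r)c(r)\,dr,\qquad \eta(r)=\int_r^\infty b(t)Q(t)g(t-r)\,dt.$$
By (10), for $t\le\inf J_2$,
$$Z(t)=I+\int_{-\infty}^tb\,\alpha P\,c\,dr\;e^{-A\tau}.$$
Hence for $s\in J_2$,
$$\tilde c(s,\tau):=\beta c(s-\tau)Z(s-\tau)=\beta c(s-\tau)+\xi(s-\tau)e^{-A\tau}.$$
By (11), $Z$ returns to $I$ at the end of $J_1$. So for $\sup J_1\le t\le\inf J_3$,
$$Z(t)=I+\int_{-\infty}^tb(s)\alpha\,k(s)\,\tilde c(s,\tau)\,ds.$$

By (10), this formula can be substituted into the increment of $Z$ over $J_3$, which is
$$\int b(t)Q(t)\beta c(t-\tau)Z(t-\tau)\,dt.$$
The term coming from $I$ vanishes by (11). Interchanging the integrals in the other term gives
$$Z(t_0+T)=I+\int k(s)\,\tilde b(s,\tau)\,\tilde c(s,\tau)\,ds,\qquad \tilde b(s,\tau)=b(s)\alpha+\eta(s+\tau).\tag{12}$$

**Step 4: $\xi$ and $\eta$ on the cores.** All improper integrals in this step converge because $\mu_j>5a$.

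For $t\in J_1'$, write $P=\hat P+(P-\hat P)$ and use (8). This gives
$$\xi(t)=\beta c(t)\,\Xi+\sum_je^{\mu_jt}P_jC\,G(A+\mu_j)e^{At},$$
with the constant matrix $\Xi=\int_{-\infty}^{\min J_1'}b\,\alpha(P-\hat P)c\,dr$.

For $r\in J_3'$, put $t_*=\max J_3'$. On $[r,t_*]$ replace $Q$ by $\hat Q$, and write $\int_r^{t_*}=\int_{-\infty}^{t_*}-\int_{-\infty}^r$. This gives
$$\eta(r)=\Upsilon\,b(r)\alpha+\sum_je^{\mu_jr}e^{-Ar}(\Lambda_jf_j)(r-s_j)\,BQ_j,$$
with the constant matrix $\Upsilon=\int_{-\infty}^{t_*}b\hat Q\beta c\,dt+\int_{t_*}^\infty bQ\beta c\,dt$.

By (10), for $s\in J_2$ and $\tau\in[\tau_-,\tau_+]$ we therefore have $\tilde b=\sum_{j=0}^d\tilde b_j$ and $\tilde c=\sum_{j=0}^d\tilde c_j$. Here
$$\tilde b_0=(I+\Upsilon e^{-A\tau})b(s)\alpha,\qquad \tilde c_0=\beta c(s-\tau)(I+\Xi e^{-A\tau}),$$
and for $j\ge1$,
$$\tilde b_j=e^{\mu_j(s+\tau)}e^{-A(s+\tau)}(\Lambda_jf_j)(s+\tau-s_j)\,BQ_j,$$
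$$\tilde c_j=e^{\mu_j(s-\tau)}P_jC\,G(A+\mu_j)\,e^{A(s-2\tau)}.$$
These formulas define $\tilde b_j$ and $\tilde c_j$ for all real $s$.

**Step 5: filtering.** Put $\mu_0=0$. Let $\mathcal F_{ij}$ be the span of the entries of the functions $s\mapsto\tilde b_i(s,\tau)\tilde c_j(s,\tau)$, over all $\tau\in[\tau_-,\tau_+]$. This space is finite-dimensional, because the translates of an exponential polynomial span a finite-dimensional space. Its elements are exponential polynomials whose exponents lie within distance $5a$ of $\mu_i+\mu_j$.

If $l\ge1$ and $(i,j)\ne(l,l)$, then
$$|\mu_i+\mu_j-2\mu_l|\ge\mu_1>10a.$$
Indeed, $\mu_i+\mu_j\ge3\mu_l$ if $\max(i,j)>l$, and $\mu_i+\mu_j\le\mu_l+\mu_{l-1}$ otherwise.

Let $\mathcal F_*$ be the sum of all the $\mathcal F_{ij}$ other than $\mathcal F_{11},\dots,\mathcal F_{dd}$. The spaces $\mathcal F_*,\mathcal F_{11},\dots,\mathcal F_{dd}$ have pairwise disjoint sets of exponents, so their sum is direct. By Lemma 5 there is $k\in C_c^\infty(J_2)$ with
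$$\int k\varphi=0\quad(\varphi\in\mathcal F_*),\qquad \int k\varphi=e^{-2\mu_ls_l}\varphi(s_l)\quad(\varphi\in\mathcal F_{ll},\ l\ge1).$$
None of $P$, $Q$, $k$ depends on $\tau$.

Substitute this $k$ into (12). Since $(\Lambda_lf_l)(\tau)$ commutes with $e^{-As_l}$,
$$Z(t_0+T)-I=\sum_{l=1}^de^{-2\mu_ls_l}\,\tilde b_l(s_l,\tau)\tilde c_l(s_l,\tau)=e^{-A\tau}\Big(\sum_{l=1}^d(\Lambda_lf_l)(\tau)E_l\Big)e^{-2A\tau}.$$
By (9) this equals $N$ for every $\tau\in[\tau_-,\tau_+]$. ∎

### 4.3 Proof of Theorem 2(b)

Choose an integer $q$ with $2^{-q}\tau_+<\tau_-$. Then choose $\rho\in(\frac12,1)$ so close to $\frac12$ that
$$\rho^q\tau_+<\tau_-,\qquad 1+\rho+\dots+\rho^{q-1}<2.$$
The intervals $[\rho^{i+1}\tau_+,\rho^i\tau_+]$, $0\le i<q$, cover $[\tau_-,\tau_+]$, and each has endpoint ratio less than $2$.

Choose $T_i>3\rho^i\tau_+$ with $\sum_iT_i=6\tau_+$. Part (a) with $M=0$ gives a block of gain of length $T_i$ for the $i$th interval. This block begins with a wait of length $\rho^i\tau_+$. Concatenate the blocks in the order $i=q-1,\dots,0$, append a wait of length $\tau_+$, and extend periodically.

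Suppose that $\tau$ lies in the $i$th interval. Whatever happened earlier, $x=0$ at the end of block $i$. That block is followed by a wait of length at least $\rho^i\tau_+\ge\tau$. Hence $x$ stays zero. ∎

## 5. The lower bound: proof of Theorem 2(c)

Use the realization $A=\operatorname{diag}(0,1)$, $B=(1,1)^{\mathsf T}$, $C=(-1,1)$. Then
$$b(t)=(1,e^{-t})^{\mathsf T},\qquad c(t)=(-1,e^t),\qquad g(t)=Ce^{At}B=e^t-1.$$
Suppose that $K$ settles by $T<3\tau_+$ for all $\tau\in[\tau_-,\tau_+]$. We may set $K=0$ after $T$, and we write $z(\infty)$ for the final value of $z$. Fix $\tau_1\in(\tau_-,\tau_+)$ with $T<3\tau_1$. Below, $\tau$ ranges over $(\tau_1,\tau_+)$.

**Step 1: $K=0$ a.e. on $(\tau_1,\tau_+)$.** Take $x(0)=0$ and a history with $y(r-\tau)=\psi(r)$ for $0\le r<\tau$, where $\psi$ is bounded and supported in $(\tau_1,\tau)$. Then $u=K\psi$ on $(0,\tau)$. Also $y=0$ on $[0,\tau_1]$, so $u=0$ on $(\tau,\tau+\tau_1)$.

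For $\tau<t<T$ we have $t-\tau<\tau+\tau_1$, so $y(t-\tau)$ is the response to $K\psi$ alone. Consequently
$$0=z(\infty)=\int_{\tau_1}^\tau\big[b(r)+\eta(r+\tau)\big]K(r)\psi(r)\,dr,\qquad \eta(s)=\int_s^\infty b(t)K(t)g(t-s)\,dt.$$
Let $\Sigma$ be the essential support of $K$ in $(\tau_1,\tau_+)$. Since $\psi$ is arbitrary and $\eta$ is continuous,
$$b(r)=-\eta(r+\tau)\qquad(r\in\Sigma,\ r<\tau<\tau_+).$$

Suppose that $\Sigma$ is nonempty. It has no isolated points, so it contains $r<r'$ with $r'-r<\tau_+-r'$. We can then choose $\tau,\tau'\in(r',\tau_+)$ with $r+\tau=r'+\tau'$. This gives $b(r)=b(r')$, which is false.

**Step 2: the contradiction.** Now take zero history and arbitrary $x(0)$. By Step 1, $u=0$ a.e. on $[0,\tau_+]$, so we may set $K=0$ there. Since $T<\tau_++2\tau$, the iteration of (2) stops after two terms. After multiplication on the right by $e^{A\tau}$, the vanishing of the terminal matrix reads
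$$e^{A\tau}+\int bKc\,dt+\iint_{t-r>\tau}b(t)K(t)\,g(t-r-\tau)\,K(r)c(r)\,dr\,dt=0.$$

Put $\kappa=\int K$ and $R(w)=\int K(r+w)K(r)\,dr$. The function $R$ is continuous and has compact support. The two diagonal entries of the identity are
$$1-\kappa-\int_\tau^\infty R(w)g(w-\tau)\,dw=0,$$
$$e^\tau+\kappa+\int_\tau^\infty e^{-w}R(w)g(w-\tau)\,dw=0.$$
Since $g(0)=0$, $g'(0)=1$ and $g''=g'$, every continuous $f$ with compact support satisfies
$$(\partial_\tau^2+\partial_\tau)\int_\tau^\infty f(w)g(w-\tau)\,dw=f(\tau).$$
Apply this operator to both entries. The first gives $R(\tau)=0$ and the second gives $R(\tau)=-2e^{2\tau}$. This is a contradiction. ∎

## 6. Proof of Theorem 3

The implication 3 ⇒ 1 is immediate.

**1 ⇒ 2.** Let $\operatorname{Re}\lambda\ge0$. If $w\ne0$ satisfies $w^*A=\lambda w^*$ and $w^*B=0$, then $w^*x(t)=e^{\lambda t}w^*x(0)$ for every gain. If $v\ne0$ satisfies $Av=\lambda v$ and $Cv=0$, then the real and imaginary parts of $e^{\lambda t}v$ are solutions for every gain. Either case contradicts statement 1.

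**2 ⇒ 3.** By the Kalman decomposition we may assume
$$A=\begin{pmatrix}A_1&*&*\\0&A_2&*\\0&0&A_3\end{pmatrix},\qquad B=\begin{pmatrix}B_1\\B_2\\0\end{pmatrix},\qquad C=\begin{pmatrix}0&C_2&C_3\end{pmatrix},$$
with $(A_2,B_2,C_2)$ minimal. Here $A_1$ is Hurwitz by detectability and $A_3$ is Hurwitz by stabilizability. If the middle block is absent, take $K=0$. Otherwise take the gain of Theorem 2(b) for $(A_2,B_2,C_2)$ and an interval $[\tau_-,\tau_+]$ containing the given one.

A wait of length $\tau_+$ starts at each time $t_l=(6+7l)\tau_+$. Hence $x(t_{l+1})=M_\tau x(t_l)$ for a matrix $M_\tau$ independent of $l$. Both $A$ and $BK(t)C$ are block upper triangular, so $M_\tau$ is too. Its diagonal blocks are
$$e^{7\tau_+A_1},\qquad 0,\qquad e^{7\tau_+A_3}.$$
Its other blocks are bounded uniformly in $\tau$ by Gronwall's inequality. Thus $\|M_\tau^l\|\le C_0\gamma^l$, with $C_0$ and $\gamma<1$ independent of $\tau$.

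Gronwall's inequality also bounds the growth from any initial time to the next $t_l$, and between consecutive $t_l$. Uniform exponential stability follows. ∎

## 7. Remarks

**Input delays.** If $\dot x=Ax+Bu(t-\tau)$ and $u(t)=K(t)y(t)$, then $x(\cdot+\tau)$ solves the closed loop (1). So a memoryless periodic gain settles by time $7\tau_+$ for every unknown constant input delay in $[\tau_-,\tau_+]$.

**What is not settled.** For arbitrarily wide delay intervals, Theorem 2 places the optimal universal settling time between $3\tau_+$ and $6\tau_+$, and I do not know its value. Theorem 4(a) excludes sample-and-hold measurements. Theorem 4(b) covers them, but with a settling time that grows with $n$. The gains constructed here may be very large, and no claim is made about their numerical conditioning. The delay-free Brockett problem is not addressed.
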